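\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rev}{\mathcal R}
\newcommand{\ep}{\epsilon}

\title{Unit-Demand Pricing for Mixed Populations of\\ Min-Buying and Utility-Maximizing Customers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A min-buying customer takes the cheapest item she is willing to pay for. For independent regular valuations, the worst-case ratio of optimal item pricing to uniform pricing is known to be $1/x^\star\approx1.431$ when all customers are min-buying, and about $2.620$ when all maximize quasi-linear utility. We show that these constants are the endpoints of one explicit frontier, which describes exactly how much a single price vector can earn from both kinds of customer. This gives the tight ratio for every mixed population, for example $1.824$ for an even mix. In the pure min-buying model we strictly improve the known guarantee for every number of items $n$, and we show that the worst-case ratio is $1/x^\star-\kappa/n+O(n^{-3/2})$ for an explicit $\kappa\approx0.29$. Both results hold for quasi-regular valuations. Finally, for exchangeable valuations and min-buying customers, we find the worst-case ratio exactly for every $n$. It equals $e^{-1}\log n+O(1)$, where the previous bounds were $\frac3{32}\log n$ and $1+\log n$.

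\medskip\noindent\emph{Key words:} unit-demand pricing, min-buying, anonymous pricing, price discrimination
\end{abstract}

\section{Introduction}

A seller posts prices for $n$ items to a customer who wants at most one of them. Call an item \emph{acceptable} if the customer's valuation is at least its price. Under a uniform price it does not matter which acceptable item she takes. Under non-uniform prices it matters a great deal: a \emph{quasi-linear} customer takes the item that leaves her the largest surplus, while a \emph{min-buying} customer takes the cheapest.

Each rule is understood in isolation when valuations are independent and regular. Uniform pricing earns at least $38.2\%$ of the optimal revenue from quasi-linear customers \citep{jin19,jin20}, and the main theorem of \citet{cui} gives $x^\star\approx69.86\%$ for min-buying customers. Both constants are best possible when the number of items is unbounded.

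\citet{cui} propose, as a direction for future work, the model in which a customer is min-buying with probability $\theta$ and quasi-linear otherwise. Averaging the two known ratios gives a bound for this model. That bound ignores the seller's main difficulty, which is that both kinds of customer see the same prices. A cheap item recovers quasi-linear customers who would otherwise leave, but it also diverts min-buyers from expensive items. We determine this trade-off exactly. Our method also measures what the seller loses by having only finitely many items, which sharpens the theorem of \citet{cui} in its own setting.

\subsection{Our Contributions}

\begin{enumerate}
\item For exchangeable valuations and min-buying customers, we give the exact worst-case ratio of optimal to uniform pricing for every $n$ (Theorem~\ref{thm:exch}). It is $e^{-1}\log n+O(1)$, which improves the leading constant of both known bounds.

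\item Our main result concerns independent quasi-regular valuations. We find the exact frontier of revenues that one price vector can earn from min-buying and quasi-linear customers (Theorem~\ref{thm:main}). This gives the tight ratio $\rho(\theta)$ for every $\theta\in[0,1]$. The case $\theta=1$ contains Theorem~4 of \citet{cui}, the case $\theta=0$ recovers the constant of \citet{jin20}, and every intermediate case is strictly better than their average (Table~\ref{tab}).

\item For min-buying customers and $n$ independent items, we show that the ratio is at most $1/x^\star-1/(40n)$ for every $n$. We also find the exact coefficient of $1/n$ as $n$ grows (Theorem~\ref{thm:finite}).
\end{enumerate}

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
Share $\theta$ of min-buyers & $1$ & $0.9$ & $0.75$ & $0.5$ & $0.25$ & $0$\\
\midrule
Average of the known ratios & 1.431 & 1.550 & 1.729 & 2.026 & 2.323 & 2.620\\
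Tight ratio $\rho(\theta)$ & 1.431 & 1.477 & 1.568 & 1.824 & 2.215 & 2.620\\
\bottomrule
\end{tabular}
\caption{Ratio of optimal to uniform pricing. The last row evaluates \eqref{eq:rho} numerically.}\label{tab}
\end{table}

\subsection{Literature Review}

\subsubsection*{Models of Customer Choice}
The min-buying rule was popularized in pricing by \citet{rus}. With independent valuations, it corresponds to selling one good by posted prices to buyers who arrive in the least favorable order \citep{chms,cui}. The most favorable order corresponds to a customer who takes the most expensive acceptable item. Theorem~\ref{thm:main} therefore also describes the trade-off between the worst-order and best-order revenues of posted prices. \citet{js} study anonymous pricing under a different kind of heterogeneity, in which the bidders for one item may be value maximizers or utility maximizers.

\subsubsection*{Symmetric Valuations}
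\citet{eh} bound the ratio by $1+\log n$ for exchangeable valuations. For min-buying customers, \citet{cui} show that it is $1$ under affiliation and can be at least $\frac3{32}\log n$ in general. Our lower bound uses their random-subset construction with different parameters.

\subsubsection*{Asymmetric Valuations}
Our analysis builds on \citet{alaei}. The reduction to triangular distributions, the single item of very high price, the function $A$ below, the logarithmic relaxation of the uniform-price constraint, and the continuum of small items are all theirs. \citet{jin20} showed that this continuum is extremal for best-order posted pricing, and \citet{jin19} extended the constant to optimal auctions and unit-demand pricing. The closest work is \citet{cui}, who showed that a truncated continuum is extremal for min-buying. We use their revenue recursion, their function $c$, and their smoothing of atoms. \citet{fj} extended the bound of \citet{jin20} to quasi-regular distributions, and our use of that class follows them. For identically distributed buyers, guarantees that depend on the number of buyers appear in \citet{gpz}.

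For either pure objective, replacing an item by many small ones never lowers revenue. For a mixed objective it can. Our new ingredient is a continuous replacement procedure, together with a proof that it cannot lower the revenue of an instance that violates the claimed bound.

\subsection{Paper Outline}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:symm} treats exchangeable valuations, Section~\ref{sec:indep} treats independent valuations, and Section~\ref{sec:conc} concludes. All lemmas are proved in Appendix~\ref{app}.

\section{Model and Preliminaries}\label{sec:model}

A customer has non-negative random valuations $V_1,\dots,V_n$. Given prices $\mathbf p$, let $\rev_{\min}(\mathbf p)$ and $\rev_{\max}(\mathbf p)$ be the expected lowest and highest price of an acceptable item, counting zero if there is none. Let $\rev_{QL}(\mathbf p)$ be the expected payment of a customer who buys an acceptable item maximizing $V_i-p_i$, with ties broken arbitrarily. Then $\rev_{\min}\le\rev_{QL}\le\rev_{\max}$, and the three agree at uniform prices. We write
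\[
\rev_{UP}:=\sup_{t>0}\,t\Pr\big(\max_iV_i\ge t\big)
\]
and assume $0<\rev_{UP}<\infty$.

Suppose the customer is min-buying with probability $\theta$, independently of her valuations, and quasi-linear otherwise. The optimal revenue is then
\[
\rev^\theta_{DP}:=\sup_{\mathbf p}\big\{\theta\rev_{\min}(\mathbf p)+(1-\theta)\rev_{QL}(\mathbf p)\big\}.
\]
We abbreviate $\rev^1_{DP}$ to $\rev_{DP}$.

A distribution $F$ is \emph{regular} if $R(q)=qF^{-1}(1-q)$ is concave. It is \emph{quasi-regular} \citep{fj} if $t\Pr(V\ge t)/\Pr(V<t)\in[0,\infty]$ is non-increasing in $t>0$. Regular distributions are quasi-regular, because $R(q)/(1-q)$ is non-decreasing when $R$ is concave and non-negative. We allow atoms.

\subsection{Preliminaries}

Let valuations be independent. We encode an item with price $p>0$ and acceptance probability $q<1$ by
\[
(a,x):=\Big(\frac{pq}{1-q},\ \frac1p\Big),\qquad\text{so that}\qquad 1-q=\frac1{1+ax},\qquad pq=\frac a{1+ax}.
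\]
The \emph{state} of a set of priced items is $(C,M,Z)$, where $C=\rev_{\min}$, $M=\rev_{\max}$, and $Z$ is the probability that no item is acceptable. Adding an item $(a,x)$ that is no more expensive than those present changes the state to
\begin{equation}\label{eq:update}
\Big(\frac{a+C}{1+ax},\ \ M+\frac{aZ}{1+ax},\ \ \frac Z{1+ax}\Big).
\end{equation}
Each coordinate of \eqref{eq:update} is non-decreasing in $(C,M,Z)$ and non-increasing in $x$. We refer to this as \emph{monotonicity}. Adding a whole block of such items, whose own state is $(w_0,w,Y)$, gives
\begin{equation}\label{eq:block}
(w_0+YC,\ \ M+Zw,\ \ ZY),\qquad\text{where } w_0\le w.
\end{equation}

\section{Uniform vs.\ Discriminatory Pricing}\label{sec:symm}

Valuations are \emph{exchangeable} if their joint law is invariant under permutations of the items. Let $\pi_j(k):=\binom{n-j}{k-1}/\binom nk$ be the probability that a uniformly random $k$-subset of $\{1,\dots,n\}$ has least element $j$. Let $H_n$ be the $n$th harmonic number.

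\begin{theorem}[Exchangeable Valuations]\label{thm:exch}
For $n$ items and min-buying customers, the supremum of $\rev_{DP}/\rev_{UP}$ over exchangeable distributions is
\[
\Gamma_n:=\sum_{j=1}^n\max_{1\le k\le n}\pi_j(k),\qquad\text{and}\qquad \frac{H_n}e\le\Gamma_n\le\frac{H_n}e+2.
\]
\end{theorem}

\begin{proof}
Let $p_1\le\dots\le p_n$, so that we may assume the customer buys the acceptable item of least index. Put $S_j:=\{i:V_i\ge p_j\}$. If she buys $j$, then $j\in S_j$ and $V_i<p_i\le p_j$ for $i<j$, so $j=\min S_j$. Conditional on its size, $S_j$ is uniformly distributed. Item $j$ therefore earns at most
\[
p_j\Pr(S_j\ne\emptyset)\max_k\pi_j(k)\le\rev_{UP}\max_k\pi_j(k).
\]
Summing over $j$ gives the upper bound.

For the lower bound, fix $B\ge2$ and let $k_j$ maximize $\pi_j$. With probability $B^{-j}$ the customer has type $j$: she values a uniformly random set of $k_j$ items at $B^j$ and the others at zero. With the remaining probability all her valuations are zero. Then $\rev_{UP}\le B/(B-1)$. At prices $p_j=B^j$, type $j$ buys item $j$ with probability $\pi_j(k_j)$, so $\rev_{DP}\ge\Gamma_n$. Now let $B\to\infty$.

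To estimate $\Gamma_n$, form a set by including each item independently with probability $1/j$. This set is uniform given its size, so $\max_k\pi_j(k)\ge\frac1j(1-\frac1j)^{j-1}\ge\frac1{ej}$. In the other direction $\pi_1\le1$, and for $j\ge2$ and $k\le n-j+1$,
\[
\pi_j(k)=\frac kn\prod_{i=1}^{j-1}\Big(1-\frac{k-1}{n-i}\Big)\le\frac kn\,e^{-(j-1)(k-1)/n}\le\frac1n+\frac1{e(j-1)}.
\]
For larger $k$ we have $\pi_j(k)=0$. Summing over $j$ finishes the proof.
\end{proof}

\section{Uniform vs.\ Differentiated Pricing}\label{sec:indep}

\subsection{Independent Quasi-Regular Valuations}

Let $A(x):=-\log(1-x^2)/x$ on $(0,1)$, with $A(0):=0$. Define $c,m,z$ on $[0,1)$ by
\begin{equation}\label{eq:ode}
c'=A'\cdot(1-xc),\qquad m'=A'z,\qquad z'=-xA'z,\qquad c(0)=m(0)=z(0)=1.
\end{equation}
Informally, $(c(x),m(x),z(x))$ is the state of one very expensive item followed by a continuum of small items with prices down to $1/x$. Also set
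\[
\psi(x):=\frac{xc(x)-1}{z(x)},\qquad
\gamma_\xi(x):=z(\xi)\Big(\frac{\psi'(x)}{A'(x)}-\int_x^\xi(u-x)\psi'(u)\,du\Big).
\]
The root of $\psi$ is the constant $x^\star\approx0.6986$ of \citet{cui}.

\begin{lemma}[Properties of the Continuum]\label{lem:ode}\leavevmode
\begin{enumerate}
\item[(a)] On $[0,1)$ we have $\frac1{1-x^2}\le A'(x)\le\frac1{1-x}$, $\ 1\le c(x)\le2$, and $m(x)\ge1+\arcsin x$. The functions $c$ and $m$ extend continuously to $x=1$, with $c(1)=1$.
\item[(b)] We have $\psi'=c/z$, and $\psi$ increases from $-1$ to $\infty$.
\item[(c)] For $\theta\in[0,1]$, define
\begin{equation}\label{eq:rho}
\rho(\theta):=\max_{0\le x\le1}\big\{\theta c(x)+(1-\theta)m(x)\big\}.
\end{equation}
For $\theta>0$ the unique maximizer is $X_\theta:=\psi^{-1}\big(\frac{1-\theta}\theta\big)$, and
\begin{equation}\label{eq:rhoid}
\rho(\theta)=\frac\theta{X_\theta}+(1-\theta)\Big(m(X_\theta)+\frac{z(X_\theta)}{X_\theta}\Big).
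\end{equation}
In particular, $X_1=x^\star$ and $\max c=c(x^\star)=1/x^\star$.
\item[(d)] The function $\gamma:=\gamma_{x^\star}$ is positive on $[0,x^\star]$.
\end{enumerate}
\end{lemma}

\begin{theorem}[The Revenue Frontier]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] Suppose valuations are independent and quasi-regular. For every price vector $\mathbf p$ there is an $x\in[x^\star,1]$ such that
\[
\rev_{\min}(\mathbf p)\le c(x)\,\rev_{UP}\qquad\text{and}\qquad\rev_{QL}(\mathbf p)\le\rev_{\max}(\mathbf p)\le m(x)\,\rev_{UP}.
\]
\item[(ii)] For every $x\in[x^\star,1]$ and $\ep>0$, there are independent continuous regular valuations and prices $\mathbf p$ with $\rev_{\min}(\mathbf p)\ge(c(x)-\ep)\rev_{UP}$ and $\rev_{QL}(\mathbf p)\ge(m(x)-\ep)\rev_{UP}$.
\end{enumerate}
Consequently $\rev^\theta_{DP}\le\rho(\theta)\,\rev_{UP}$ for every $\theta\in[0,1]$, and this factor is tight.
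\end{theorem}

The frontier $(c(x),m(x))$ runs from about $(1.431,1.841)$ at $x=x^\star$ to about $(1,2.620)$ at $x=1$. Thus prices that come close to the largest possible gain from quasi-linear customers gain almost nothing from min-buyers. Since $c$ and $m$ have different maximizers, $\rho(\theta)<\theta\rho(1)+(1-\theta)\rho(0)$ for $0<\theta<1$. Because part (i) bounds $\rev_{\max}$, the guarantee holds however the customers who are not min-buying choose among acceptable items.

Our second result for independent valuations strengthens the min-buying guarantee at every fixed number of items.

\begin{theorem}[Finitely Many Items]\label{thm:finite}
Let $\rho_n$ be the supremum of $\rev_{DP}/\rev_{UP}$ over $n$ independent quasi-regular valuations. The supremum over continuous regular valuations is the same. We have $\rho_2=5/4$, and $\rho_n\le\frac1{x^\star}-\frac1{40n}$ for every $n$. As $n\to\infty$,
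\[
\rho_n=\frac1{x^\star}-\frac\kappa n+O(n^{-3/2}),\qquad
\kappa:=\frac12\Big(\int_0^{x^\star}\sqrt{\gamma(x)}\,A'(x)\,dx\Big)^2\approx0.29.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof has four steps. We encode a priced instance as a list of pairs (Lemma~\ref{lem:reduce}) and deform the list into the continuum (Lemma~\ref{lem:sweep}). We then show that a counterexample would survive this deformation, which is impossible (Lemma~\ref{lem:bound}). Finally, we approximate the continuum by regular instances (Lemmas~\ref{lem:expand} and~\ref{lem:realize}).

\subsubsection{Reduction to Feasible Lists}

A \emph{list} is a possibly empty sequence $(a_k,x_k)_{k=1}^N$ with $a_k>0$ and $0<x_1\le\dots\le x_N$. Its state is obtained by applying \eqref{eq:update} to the entries in order, starting from $(1,1,1)$. This starting point is the limit of the state of a single item $(1,x)$ as $x\to0$. A list is \emph{feasible} if
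\begin{equation}\label{eq:feas}
(1-x_k^2)\prod_{i\le k}(1+a_ix_k)\le1\qquad\text{for all }k.
\end{equation}
The next lemma is a version of the reductions of \citet{alaei} and \citet{cui} that preserves both revenues at once.

\begin{lemma}[Reduction to Feasible Lists]\label{lem:reduce}
Consider $n$ independent quasi-regular valuations with $\rev_{UP}=1$, prices $\mathbf p$, and $\ep>0$. Some feasible list with at most $n-1$ entries has $C\ge\rev_{\min}(\mathbf p)-\ep$ and $M\ge\rev_{\max}(\mathbf p)-\ep$.
\end{lemma}

\subsubsection{Sweeping a List into the Continuum}

Fix $b\in(0,1)$ and a non-empty feasible list with $x_N\le b$. Define $0=y_0<y_1<\dots<y_N$ by
\begin{equation}\label{eq:y}
A(y_k)=\frac1b\sum_{i\le k}\log(1+ba_i).
\end{equation}
The relaxation used in earlier work corresponds to $b=1$, and we will need the freedom to take $b$ smaller.

For $y\in[y_{k-1},y_k]$, define $a(y)$ by $1+b\,a(y)=e^{b(A(y_k)-A(y))}$. Thus $a(y)$ falls from $a_k$ to $0$ across the interval. The \emph{tail} at time $y$ is the block of items
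\[
(a(y),y_k),\ (a_{k+1},y_{k+1}),\ \dots,\ (a_N,y_N).
\]
Let $(C(y),M(y),Z(y))$ be the result of adding the tail to the state $(c(y),m(y),z(y))$. We call this path the \emph{$b$-sweep} of the list. It is continuous and piecewise smooth on $[0,y_N]$, and it ends at $(c(y_N),m(y_N),z(y_N))$.

Write $(w_0,w,Y)$ for the tail's own state. From \eqref{eq:block}, with all functions evaluated at $y$,
\begin{equation}\label{eq:cut}
C\le w+Yc,\qquad M=m+zw,\qquad Z=zY.
\end{equation}

\begin{lemma}[The Sweep]\label{lem:sweep}
We have $y_k\le x_k$ for all $k$, and $(C(0),M(0),Z(0))$ is coordinatewise at least the state of the list. For $y\in(y_{k-1},y_k)$,
\begin{equation}\label{eq:deriv}
C'=\mu Y(c-\zeta),\qquad M'=\mu z(w-\zeta),\qquad Z'=\mu zY,
\end{equation}
where $\mu=\mu(y)\ge y_k-y$ and $0\le\zeta=\zeta(y)\le\min\{b,\frac1{1+y}\}$. Moreover, $Y\ge1-b^2$ and $a_k\le(y_k-y_{k-1})/(1-b)$.
\end{lemma}

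\subsubsection{Bound for Feasible Lists}

Since $c\ge1$, the sweep always raises $C$. It lowers $M$ when $w<\zeta$, that is, when the tail earns little. The proof of the next lemma shows that in a counterexample the tail earns enough for the gain to cover the loss.

\begin{lemma}[Bound for Feasible Lists]\label{lem:bound}
For every $\theta\in(0,1]$, the state of every feasible list satisfies $\theta C+(1-\theta)M\le\rho(\theta)$.
\end{lemma}

Part (i) of Theorem~\ref{thm:main} follows. Normalize $\rev_{UP}=1$. By Lemmas~\ref{lem:reduce} and~\ref{lem:bound},
\begin{equation}\label{eq:half}
\theta\rev_{\min}(\mathbf p)+(1-\theta)\rev_{\max}(\mathbf p)\le\theta c(X_\theta)+(1-\theta)m(X_\theta),\qquad0<\theta\le1.
\end{equation}
Taking $\theta=1$ gives $\rev_{\min}(\mathbf p)\le c(x^\star)$, and letting $\theta\to0$ gives $\rev_{\max}(\mathbf p)\le m(1)$. If $\rev_{\max}(\mathbf p)\le m(x^\star)$, take $x=x^\star$. Otherwise $\rev_{\max}(\mathbf p)=m(x)$ for some $x\in(x^\star,1]$. Every $u\in[x^\star,x)$ equals $X_\theta$ for some $\theta\in(0,1]$, and $m(u)\le m(x)$, so \eqref{eq:half} gives $\rev_{\min}(\mathbf p)\le c(u)$. Now let $u\uparrow x$.

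\subsubsection{Tightness}

Given $a_1,\dots,a_N>0$, let $x_k\in(0,1)$ solve
\begin{equation}\label{eq:bind}
A(x)=\sum_{i\le k}\frac{\log(1+a_ix)}x.
\end{equation}
The left side increases from $0$ to $\infty$, while the right side is positive and decreasing. Hence $x_k$ exists and is unique, and $x_1<\dots<x_N$. We call the resulting list \emph{binding}. It satisfies \eqref{eq:feas} with equality. By monotonicity, its state dominates that of every feasible list with the same $a_1,\dots,a_N$.

\begin{lemma}[Expansion for Binding Lists]\label{lem:expand}
Fix $\sigma_0>0$ and consider a non-empty binding list with $\sum_ka_k\le\sigma_0$. Put $\delta:=\max_ka_k$ and $E:=\sum_ka_k^2$. There is a $\xi\in[x_N,A^{-1}(\sigma_0)]$ with $A(\xi)=\sum_ka_k+O(E)$ such that
\[
C=c(\xi)-\frac12\sum_k\gamma_\xi(x_k)\,a_k^2+O(\delta E),\qquad M=m(\xi)+O(E).
\]
Also $A(x_k)=\sum_{i\le k}a_i+O(E)$ for each $k$. The implied constants depend only on $\sigma_0$.
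\end{lemma}

\begin{lemma}[Realizing a Binding List]\label{lem:realize}
Consider a binding list with $N$ entries and state $(C,M,Z)$. For every $n>N$ and $\ep>0$, there are $n$ independent continuous regular valuations and prices $\mathbf p$ with
\[
\rev_{UP}\le1+\ep,\qquad\rev_{\min}(\mathbf p)\ge C-\ep,\qquad\rev_{QL}(\mathbf p)\ge M-\ep.
\]
\end{lemma}

For $x\in[x^\star,1)$, take $a_1=\dots=a_N=A(x)/N$. Then $E=O(1/N)$, so $(C,M)\to(c(x),m(x))$ by Lemma~\ref{lem:expand}. Lemma~\ref{lem:realize} now gives part (ii), and the case $x=1$ follows by continuity. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:finite}}

By Lemmas~\ref{lem:reduce} and~\ref{lem:realize}, for either class of distributions $\rho_n$ is the supremum of $C$ over binding lists with $N\le n-1$ entries. A single binding entry has acceptance probability $x_1^2$, which gives $C=1+x_1-x_1^2$. Hence $\rho_2=5/4$.

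\subsubsection{A Bound for Every Number of Items}

The value $C$ is a strict convex combination of the last price $1/x_N$ and the previous value of $C$. If $1/x_N\le C$, deleting the last entry therefore does not lower $C$. Also $4/3<1/x^\star-1/40$. We may thus assume that $C>4/3$ and $x_N<1/C<3/4$.

Apply the sweep with $b=3/4$. On $(y_{k-1},y_k)$, Lemma~\ref{lem:sweep} gives
\[
C'(y)\ge(y_k-y)(1-b^2)(1-b)=\tfrac7{64}(y_k-y).
\]
For $u\le x^\star$ we also have $c'(u)\ge1-u/x^\star\ge x^\star-u$, because $A'\ge1$ and $c\le1/x^\star$. Integrating the two inequalities gives
\begin{equation}\label{eq:stab}
\frac1{x^\star}-C\ \ge\ \big(c(y_N)-C(0)\big)+\big(c(x^\star)-c(y_N)\big)\ \ge\ \frac7{128}\Big(\sum_{k=1}^N(y_k-y_{k-1})^2+(x^\star-y_N)_+^2\Big).
\end{equation}
At most $n$ numbers are squared here, and they sum to at least $x^\star$. By Cauchy--Schwarz, the right side is at least $7(x^\star)^2/(128n)>1/(40n)$.

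\subsubsection{The Sharp Coefficient}

Let $I:=\int_0^{x^\star}\sqrt\gamma\,A'\,dx$, so that $\kappa=I^2/2$. For the upper bound, let $n$ be large and consider a list as above. We may assume $C\ge1/x^\star-\kappa/n$.

Since $a_k\le4(y_k-y_{k-1})$, we have $\sum a_k\le3$, and \eqref{eq:stab} gives $E=O(1/n)$ and $\delta=O(n^{-1/2})$. It also gives $y_N\ge x^\star-O(n^{-1/2})$, while $y_N\le x_N<1/C\le x^\star+O(1/n)$. By \eqref{eq:y}, $\sum a_k=A(y_N)+O(E)$. Therefore
\[
\sum_ka_k=A(x^\star)+O(n^{-1/2})\qquad\text{and}\qquad\xi=x^\star+O(n^{-1/2})
\]
in Lemma~\ref{lem:expand}. For large $n$, the function $\gamma$ is smooth and bounded away from zero on an interval containing $[0,x^\star]$ and all the $x_k$. Lemma~\ref{lem:expand} and Cauchy--Schwarz yield
\[
C\le\frac1{x^\star}-\frac12\sum_k\gamma(x_k)a_k^2+O(n^{-3/2})\le\frac1{x^\star}-\frac1{2n}\Big(\sum_k\sqrt{\gamma(x_k)}\,a_k\Big)^2+O(n^{-3/2}).
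\]
Up to an error $O(E)$, the last sum is a Riemann sum of mesh $\delta$ for $\sqrt{\gamma\circ A^{-1}}$ on $[0,\sum a_k]$. It equals $I+O(n^{-1/2})$, which proves the upper bound.

For the lower bound, choose $0=u_0<\dots<u_{n-1}=x^\star$ to split the integral $I$ into equal parts. Take the binding list with $a_k=A(u_k)-A(u_{k-1})$. Then $\delta$, $E$, $|x_k-u_k|$ and $|\xi-x^\star|$ are all $O(1/n)$, and
\[
\sqrt{\gamma_\xi(x_k)}\,a_k=\frac I{n-1}+O(n^{-2}).
\]
Since $c'(x^\star)=0$, we have $c(\xi)=1/x^\star-O(n^{-2})$. Lemma~\ref{lem:expand} gives $C=1/x^\star-\kappa/n+O(n^{-2})$, which completes the proof.

\section{Conclusion}\label{sec:conc}

For independent quasi-regular valuations, one curve determines the value of non-uniform pricing for every mixture of min-buying and quasi-linear customers. Its endpoints are the two previously known constants. For pure min-buying, we have also found the first-order effect of the number of items, and the exact ratio for exchangeable valuations.

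Several questions remain open. Our mixed model makes the choice rule independent of the valuations, and correlation between the two would require a different analysis. We do not determine the tight ratio for customers who inspect items in random order and take the first acceptable one. We also leave open the exact exchangeable ratio for quasi-linear customers.

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
(a) The series $A'(x)=\sum_{k\ge1}(2-\frac1k)x^{2k-2}$ gives
\[
\frac1{1-x^2}\le A'(x)\le\frac{1+x^2}{1-x^2}\le\frac1{1-x},\qquad
z(x)=(1-x^2)\exp\Big(\sum_{k\ge1}\frac{x^{2k}}{2k^2}\Big)\le3(1-x^2).
\]
Thus $m'\le6$, and $m$ extends to $x=1$. Next, $\big((c-1)/z\big)'=(1-x)A'/z$ lies in $[0,1/z]$, so
\[
0\le c(x)-1\le\int_0^x\frac{z(x)}{z(u)}\,du\le1.
\]
The integral tends to $0$ as $x\to1$, by dominated convergence.

The lower bound on $A'$ gives $z(u)\le\sqrt{1-u^2}$. Since $m'(u)=-z'(u)/u$, integration by parts gives
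\[
m(x)=1+\frac{1-z(x)}x+\int_0^x\frac{1-z(u)}{u^2}\,du.
\]
Replacing $z(u)$ by $\sqrt{1-u^2}$ throughout can only lower the right side, and turns it into $1+\arcsin x$.

(b) Differentiating with \eqref{eq:ode} gives $\psi'=c/z\ge1/(3(1-x^2))$. Also $\psi(0)=-1$.

(c) The derivative of $\theta c+(1-\theta)m$ is $A'z\cdot(1-\theta-\theta\psi)$, which changes sign from positive to negative at $X_\theta$. At that point $\theta c=(\theta+(1-\theta)z)/X_\theta$, and \eqref{eq:rhoid} follows.

(d) We have $-\psi=(1-xc)/z\le c/z=\psi'$. For $x\le x^\star$ we also have $(x^\star-x)A'(x)<1$. Hence
\[
\int_x^{x^\star}(u-x)\psi'(u)\,du\le(x^\star-x)\big(-\psi(x)\big)\le(x^\star-x)\psi'(x)<\frac{\psi'(x)}{A'(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Delete the items that are free or never acceptable. This lowers neither $\rev_{\min}$ nor $\rev_{\max}$, and it keeps $\rev_{UP}\le1$. Order the remaining items by decreasing price.

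Both revenues are continuous in the acceptance probabilities. We may therefore choose $q_i\in(0,1)$ with $q_i\le\Pr(V_i\ge p_i)$ such that using the $q_i$ changes each revenue by at most $\ep$. Let $(a_i,x_i)$ encode $(p_i,q_i)$, and put $r_i:=p_iq_i$. Note that $r_i\le\min\{1,a_i\}$.

For $i\le k$, quasi-regularity gives $\Pr(V_i<p_k)\le1/(1+a_ix_k)$. The uniform price $p_k$ earns at most $1$, so
\begin{equation}\label{eq:raw}
(1-x_k)\prod_{i\le k}(1+a_ix_k)\le1.
\end{equation}

If $\sum r_i\le1$, both revenues are at most $1$ and the empty list suffices. Otherwise let $j$ be the first index with $r_1+\dots+r_j>1$. Then $j\ge2$. Write $\sigma:=\sum_{i<j}r_i\le1$ and $(a,x,r):=(a_j,x_j,r_j)$, and set
\[
\bar r:=\sigma+r-1\in(0,\sigma r],\qquad\bar a:=\frac{\bar r}{1-\bar rx}.
\]
Here $\bar r\le\sigma r$ because $(1-\sigma)(1-r)\ge0$. Our list is $(\bar a,x)$ followed by the entries $(a_i,x_i)$ with $i>j$. It has at most $n-1$ entries.

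The state of the first $j-1$ items is at most $(\sigma,\sigma,1)$. The state of the first $j$ items is therefore at most
\[
(\sigma+r-\sigma rx,\ \ \sigma+r,\ \ 1-rx)\ \le\ (\sigma+r-\bar rx,\ \ \sigma+r,\ \ 1-\bar rx).
\]
The right side is the result of adding $(\bar a,x)$ to $(1,1,1)$. Monotonicity gives the claimed bounds on $C$ and $M$.

It remains to check feasibility. From $a=r/(1-rx)$ and $\bar r\le\sigma r$ we get $\bar a\le\sigma a$. The map $s\mapsto s/(1-sx)$ has slope at least $1$ on $[0,r]$, so $a-\bar a\ge r-\bar r=1-\sigma$. Comparing coefficients shows that, for $u\ge0$,
\[
(1+u)(1+\bar au)\le(1+\sigma u)(1+au)\le\prod_{i\le j}(1+a_iu).
\]
Together with \eqref{eq:raw}, this gives \eqref{eq:feas} when $x_k<1$. When $x_k\ge1$, condition \eqref{eq:feas} is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
The function $\log(1+au)/u$ decreases in $u$, and $x_k\le b$. Hence \eqref{eq:feas} gives
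\[
A(y_k)\le\sum_{i\le k}\frac{\log(1+a_ix_k)}{x_k}\le A(x_k).
\]
So $y_k\le x_k$, and the claim about time $0$ follows from monotonicity.

Fix $y\in(y_{k-1},y_k)$, and write
\[
x:=y_k,\qquad a:=a(y),\qquad A':=A'(y),\qquad\lambda:=\frac{1+ba}{1+xa}\ge1.
\]
Then $a'=-A'\lambda(1+xa)$. The entries of the tail after the first do not depend on $y$. So there are constants $Y_1,w_1,K$ with
\[
Y=\frac{Y_1}{1+xa},\qquad w=\frac{a+w_1}{1+xa},\qquad C=K+Y_1\frac{a+c}{1+xa}.
\]
Differentiation gives $Y'=A'\lambda xY$ and $w'=-A'\lambda(1-xw)$. Using \eqref{eq:ode} and \eqref{eq:cut}, we obtain
\begin{align*}
C'&=A'Y\big[(1-yc)-\lambda(1-xc)\big],\\
M'&=A'z\big[(1-yw)-\lambda(1-xw)\big],\\
Z'&=A'zY(\lambda x-y).
\end{align*}
This is \eqref{eq:deriv} with
\[
\mu:=A'\cdot(\lambda x-y)\ge x-y,\qquad\zeta:=\frac{\lambda-1}{\lambda x-y}\ge0.
\]

To bound $\zeta$, put $s:=A(x)-A(y)$. Lemma~\ref{lem:ode}(a) gives $s\le\log\frac{1-y}{1-x}$. By convexity of the exponential,
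\begin{equation}\label{eq:abound}
a=\frac{e^{bs}-1}b\le e^s-1\le\frac{x-y}{1-x}.
\end{equation}
Therefore
\[
g:=\frac{\lambda-1}{x-y}\le\frac{(b-x)a}{x-y}\le\frac{b-x}{1-x}\le b,
\qquad\text{and}\qquad
\zeta=\frac g{1+xg}\le\min\Big\{b,\frac1{1+x}\Big\}.
\]
Since $x>y$, the stated bound on $\zeta$ follows. Letting $y\downarrow y_{k-1}$ in \eqref{eq:abound} gives the bound on $a_k$. Finally,
\[
\frac1Y\le\prod_{i=1}^N(1+ba_i)=e^{bA(y_N)}\le e^{bA(b)}=\frac1{1-b^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Write $X:=X_\theta$, $P:=1/X$, $\rho:=\rho(\theta)$ and $\tau:=(1-\theta)/\theta$.

\medskip\noindent\emph{Step 1: An auxiliary bound.}
Consider a feasible list with all $x_k\le X$. We claim that its state, and every state along its $X$-sweep, satisfies
\begin{equation}\label{eq:aux}
\theta P+(1-\theta)(M+PZ)\le\rho.
\end{equation}
On $[0,X]$ the function $m+Pz$ has derivative $A'z\cdot(1-Px)\ge0$. By \eqref{eq:rhoid}, the claim holds for $(c(x),m(x),z(x))$ whenever $x\le X$. This covers the empty list and the end of every sweep.

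During the sweep all tail prices are at least $P$, so $w\ge P(1-Y)$. By \eqref{eq:deriv},
\[
(M+PZ)'=\mu z(w+PY-\zeta)\ge\mu z(P-\zeta)\ge0.
\]
The claim therefore holds at all earlier times, and by Lemma~\ref{lem:sweep} it holds for the list itself.

\medskip\noindent\emph{Step 2: Removing cheap entries.}
Suppose some feasible list violates the lemma. Let $(C,M,Z)$ be the state of its prefix of entries with $x_k\le X$. Let $q$ be the probability that some later entry is acceptable. The later prices are below $P$, so by \eqref{eq:block} the objective of the whole list is at most
\[
(1-q)\big[\theta C+(1-\theta)M\big]+q\big[\theta P+(1-\theta)(M+PZ)\big].
\]
The second bracket is at most $\rho$ by \eqref{eq:aux}, so the prefix also violates the lemma. It is non-empty because $\rho\ge1$.

From now on we work with this prefix and its $X$-sweep. Let $G(y):=\theta C(y)+(1-\theta)M(y)$. Then
\begin{equation}\label{eq:contra}
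G(0)>\rho\ge\theta c(y_N)+(1-\theta)m(y_N)=G(y_N).
\end{equation}

\medskip\noindent\emph{Step 3: The derivative of a violating objective.}
We claim that, away from the breakpoints $y_k$,
\begin{equation}\label{eq:claim}
G'(y)\ge0\quad\text{whenever } G(y)\ge\rho\text{ and either }X\le\tfrac78\text{ or }y\ge\tfrac14.
\end{equation}
Put $t:=\tau z(y)\ge0$. Combining $G(y)\ge\rho$ with \eqref{eq:aux} gives $C\ge P+\tau PZ=P+tPY$. Then \eqref{eq:cut} gives a lower bound on the revenue of the tail:
\[
w\ge C-Yc\ge P+Y(tP-c).
\]
Using \eqref{eq:deriv}, and then $P-\zeta\ge Y(P-\zeta)$, we get
\begin{align*}
\frac{G'}{\theta\mu}=Y(c-\zeta)+t(w-\zeta)
&\ge Y(c-\zeta)+t(P-\zeta)+tY(tP-c)\\
&\ge Y\big[c(1-t)+(1+t)(Pt-\zeta)\big].
\end{align*}
Call the last bracket $Q$. Recall that $1\le c\le2$ and $\zeta\le1\le P$. There are three cases.
\begin{itemize}
\item If $t\ge1$, then $Q\ge2(1-t)+(1+t)(t-1)=(t-1)^2$.
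\item If $t<1$ and $X\le\frac78$, then $P\ge\frac87$ and $\zeta\le\frac78$. So $Q\ge\frac87t^2-\frac{41}{56}t+\frac18$.
\item If $t<1$ and $y\ge\frac14$, then $\zeta\le\frac45$. So $Q\ge t^2-\frac45t+\frac15$.
\end{itemize}
The last two quadratics have discriminants $-\frac{111}{3136}$ and $-\frac4{25}$. Thus $Q\ge0$ in every case, which proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 4: The case $X\le7/8$.}
The function $G$ starts above $\rho$, and by \eqref{eq:claim} it cannot decrease while it is at least $\rho$. This contradicts \eqref{eq:contra}. The lemma therefore holds for every $\theta$ with $X_\theta\le7/8$.

\medskip\noindent\emph{Step 5: The case $X>7/8$.}
Put $c_0:=c(7/8)$, $m_0:=m(7/8)$ and $\tau_0:=\psi(7/8)\in(0,\tau)$. Step 4 applies to the share $1/(1+\tau_0)$, whose maximizer is $7/8$. Hence the state of our list satisfies
\[
(C-c_0)+\tau_0(M-m_0)\le0.
\]
On the other hand $\theta C+(1-\theta)M>\rho\ge\theta c_0+(1-\theta)m_0$, so
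\[
(C-c_0)+\tau(M-m_0)>0.
\]
Subtracting gives $M>m_0$. By Lemma~\ref{lem:ode}(a), $M(0)>1+\arcsin\frac78>2.06$.

The function $A(y)+\frac1{1+y}$ is increasing, and at $y=\frac14$ it equals $4\log\frac{16}{15}+\frac45<1.06$. Also $m(y)\le1+A(y)$, because $z\le1$. So whenever $y\le\frac14$ and $M(y)\ge2.06$,
\[
w\ge zw=M(y)-m(y)\ge1.06-A(y)>\frac1{1+y}\ge\zeta,
\]
and then $M'(y)\ge0$ by \eqref{eq:deriv}. It follows that $M$ is non-decreasing on $[0,\min\{\frac14,y_N\}]$. Since $C'\ge0$ always, $G$ is non-decreasing there too. Beyond $y=\frac14$ we apply \eqref{eq:claim}. Thus $G(y_N)\ge G(0)$, which again contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Put
\[
\ell_k:=\frac{\log(1+a_kx_k)}{x_k},\qquad S_k:=\sum_{i\le k}\ell_i,\qquad S:=S_N,\qquad\xi:=A^{-1}(S).
\]
By \eqref{eq:bind}, $A(x_k)\le S_k\le\sigma_0$. So $x_N\le\xi$, and all points below lie in $[0,A^{-1}(\sigma_0)]$, where the functions involved are smooth. Uniformly for $x\in(0,1)$,
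\begin{equation}\label{eq:taylor}
\frac{\log(1+ax)}x=a-\frac{a^2x}2+O(a^3).
\end{equation}
This gives the stated estimates for $A(\xi)$ and $A(x_k)$.

Let $h(s):=x_k$ on $(S_{k-1},S_k]$, and let $h_0:=A^{-1}$. Consider the system
\[
\dot C=1-hC,\qquad\dot M=Z,\qquad\dot Z=-hZ
\]
on $[0,S]$, started from $(1,1,1)$. Since $e^{x_k\ell_k}=1+a_kx_k$, its flow across the $k$th interval is exactly \eqref{eq:update}. It therefore ends at the state of the list. With $h_0$ in place of $h$, the solution is $(c,m,z)\circ h_0$, by \eqref{eq:ode}.

To compare the two systems, let $d(s):=A(h(s))-s$. On the $k$th interval, \eqref{eq:bind} and \eqref{eq:taylor} give
\begin{equation}\label{eq:d}
d(s)=(S_k-s)-\frac12\sum_{i=1}^Na_i^2\,\big(h(s)-x_i\big)_++O(\delta E).
\end{equation}
As $E\le\sigma_0\delta$, we have $\sup|d|=O(\delta)$ and $\int_0^S|d|=O(E)$. Moreover, $h-h_0=d/A'(h_0)+O(d^2)$. It follows that $Z(s)=z(h_0(s))+O(E)$, and hence $M=m(\xi)+O(E)$.

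The difference $D:=C-c\circ h_0$ satisfies $\dot D=-hD-(h-h_0)\,c(h_0)$ and $D(0)=0$. Using $\psi'=c/z$,
\[
D(S)=-\int_0^S(h-h_0)\,c(h_0)\,e^{-\int_s^Sh}\,ds
=-z(\xi)\int_0^Sd(s)\,\frac{\psi'(h_0(s))}{A'(h_0(s))}\,ds+O(\delta E).
\]
Now substitute \eqref{eq:d} into the last integral. The terms $S_k-s$ contribute
\[
\frac12\sum_ka_k^2\,\frac{\psi'(x_k)}{A'(x_k)}+O(\delta E).
\]
In the sum over $i$, replace $h$ by $h_0$ at a cost of $O(\delta E)$, and change variables to $u=h_0(s)$. These terms contribute
\[
-\frac12\sum_ia_i^2\int_{x_i}^\xi(u-x_i)\psi'(u)\,du+O(\delta E).
\]
Together they give $D(S)=-\frac12\sum_k\gamma_\xi(x_k)a_k^2+O(\delta E)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Let $v_k:=1/x_k>1$ for $k\ge1$. Put $a_0:=1$, and choose $v_0>1$ larger than all the other $v_k$. Take independent triangular valuations $V_0,\dots,V_N$, with $V_k\le v_k$ and
\[
\Pr(V_k\ge t)=\frac{a_k}{a_k+t},\qquad0\le t\le v_k.
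\]
For $0<u<1$, the monotonicity of the two sides of \eqref{eq:bind} gives
\[
(1-u^2)\prod_{i\ge1:\,x_i\le u}(1+a_iu)\le1.
\]
So the uniform price $1/u$ fails to sell with probability at least $1-u$. Prices at most $1$ earn at most $1$, and thus $\rev_{UP}\le1$. At the prices $(v_k)$, the pair $(\rev_{\min},\rev_{\max})$ tends to $(C,M)$ as $v_0\to\infty$. Fix $v_0$ so that both are within $\ep/2$.

Following \citet{cui}, spread the atom of each $V_k$ uniformly over $[v_k,v_k+\beta]$, where $0<\beta<\min\{1,\ep\}$. Let $q_k$ be the mass of the atom. The new revenue curve is $q\,(v_k+\beta-\beta q/q_k)$ on $[0,q_k]$ and $a_k(1-q)$ afterwards. Its slope falls from $v_k-\beta$ to $-a_k$ at $q_k$, so the new distribution is continuous and regular. No valuation rises by more than $\beta$, so $\rev_{UP}\le1+\beta$.

To steer the quasi-linear customer we use a proportional discount, a standard device in algorithmic pricing \citep[see, e.g.,][]{chk}. Set $p_k:=(1-\eta)v_k$ for a small $\eta>0$, and take $\beta<\eta(v_{k-1}-v_k)$ for all $k\ge1$. Let $k$ be the least index with $V_k\ge v_k$, if there is one. Item $k$ gives utility at least $\eta v_k$. Each cheaper item $j$ gives at most $\eta v_j+\beta<\eta v_k$. The quasi-linear customer therefore pays at least $(1-\eta)v_k$, and
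\[
\rev_{QL}(\mathbf p)\ge(1-\eta)(M-\ep/2).
\]
As $\eta\to0$, the prices and acceptance probabilities tend to $v_k$ and $q_k$. For small $\eta$, both revenue bounds follow.

If $n>N+1$, add items with valuations uniform on $[0,1]$ and price $2$. They are never bought at these prices, and they affect no uniform price above $1$.
\end{proof}

\end{document}
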